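\documentclass[12pt]{iopart}

\usepackage{iopams}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vD}{\boldsymbol{\Delta}}
\newtheorem{result}{Result}

\begin{document}

\title[Dimension decides the connection between the QSL and non-Markovianity]{The connection between the quantum speed limit and non-Markovianity is decided by the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In a few solvable models, information backflow pushes the quantum speed limit time below the evolution time. We ask how much of this link holds without a model. For qubits we find the optimal inequality between the Deffner--Lutz speed limit and the backflow, valid for every dynamical map. The known Jaynes--Cummings formula turns out to be its equality case, up to a threshold that we compute exactly. We then classify, in every dimension $d$, the maps that reach the speed limit from all pure initial states. For $d=2$ they are depolarizing, and Markovian if invertible. For $d=3$ invertible maps of this kind can show backflow, but not near the identity. For $d\geq4$ they can show backflow arbitrarily near the identity. For $d\geq5$ a map with backflow can even share its fidelity and speed with the depolarizing semigroup, for all pure initial states and all times.
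\end{abstract}

\maketitle

\section{Introduction}

Quantum mechanics restricts how quickly a state can change. Mandelstam and Tamm expressed this restriction through the energy variance \cite{mt}, and Margolus and Levitin through the mean energy \cite{ml}. Such quantum speed limits (QSLs) were later derived for open systems \cite{taddei,delcampo,dl}, and their applications are surveyed in Ref.~\cite{review}. Here we study the bound $\tau_{QSL}\leq\tau$ of Deffner and Lutz \cite{dl}, where $\tau$ is the evolution time. As is customary, we call the strict inequality $\tau_{QSL}<\tau$ a speed-up.

Deffner and Lutz found a speed-up in the non-Markovian regime of the damped Jaynes--Cummings model. For the same model, Xu \emph{et al} \cite{xu} wrote $\tau_{QSL}/\tau$ as a function of the Breuer--Laine--Piilo (BLP) measure of information backflow \cite{blp}. Teittinen, Lyyra and Maniscalco \cite{tlm} extended this formula to several classes of qubit maps, in all of which the relevant pair of states stays on one diameter of the Bloch ball. They also gave qubit examples of speed-up without backflow and of backflow without speed-up, and concluded that the two are not connected in general. Among the maps they examined, only the depolarizing ones reached the QSL from every pure state.

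Other work supports this negative conclusion. Speed-up occurs under divisible dynamics \cite{tm}, and it fails to track non-Markovianity in specific models \cite{mirkin,ahansaz}. Most recently, Cai, Govindarajan and Junge \cite{cgj} proved that any sufficiently regular single trajectory has a Markovian generator, and showed the same for certain families of trajectories. These results leave two questions open. Is there an inequality between backflow and speed-up that every qubit map obeys? And can backflow avoid a speed-up for all initial states at once, other than by a depolarizing map passing through a non-invertible point?

We answer both questions. For qubits we determine exactly how small the speed-up can be for a given backflow and final fidelity. In arbitrary dimension we find all maps that never produce a speed-up, and show that the answer to the second question is no for $d=2$ and yes for every $d\geq3$. Saturation by particular dynamics, including depolarization, has been studied for other QSLs \cite{my1,my2}. Our classification rests on operators supported on the antisymmetric subspace, which Magesan used to construct different channels with the same gate fidelity \cite{magesan}; see also Ref.~\cite{jk}. It is also known in linear algebra that maps commuting with their rank-one arguments need not have the standard form \cite{franca}.

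Section \ref{sec:def} fixes the definitions, and Section \ref{sec:jc} recalls the Jaynes--Cummings benchmark. Section \ref{sec:mix} shows that QSL times cannot determine the backflow. The optimal qubit inequality is derived in Section \ref{sec:qubit}. Section \ref{sec:class} contains the classification, and Section \ref{sec:dim} applies it to each dimension. We conclude in Section \ref{sec:concl}.

\section{Dynamical maps, information backflow, and the quantum speed limit}\label{sec:def}

A dynamical map on $\mathbb{C}^d$, $d\geq2$, is a continuous, piecewise $C^1$ family $\Phi_t$, $0\leq t\leq\tau$, of completely positive and trace preserving (CPTP) maps with $\Phi_0=\id$. We call it invertible if each $\Phi_t$ is invertible as a linear map. It is CP-divisible if $\Phi_s=V_{s,t}\Phi_t$ with $V_{s,t}$ CPTP whenever $s\geq t$.

The backflow of a pair of initial states is the total increase of their trace distance,
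\begin{equation}
N=\int_0^\tau \max\Big\{0,\frac{d}{dt}\,\tfrac12\|\Phi_t(\rho_1-\rho_2)\|_{tr}\Big\}\,dt .
\end{equation}
The BLP measure $\mathcal{N}$ is the supremum of $N$ over all pairs, and it vanishes for CP-divisible maps \cite{blp}. For a qubit it suffices to consider orthogonal pure pairs \cite{wissmann}, because any difference of two states is a multiple, of modulus at most one, of the difference of such a pair.

For a pure initial state $\psi=\proj{\psi}$, define the fidelity, the speed and the path length by
\begin{equation}
F_\psi(t)=\bra{\psi}\Phi_t(\psi)\ket{\psi},\qquad v_\psi(t)=\|\dot\Phi_t(\psi)\|_{op},\qquad \ell_\psi=\int_0^\tau v_\psi(t)\,dt .
\end{equation}
The QSL time of Ref.~\cite{dl} is given by
\begin{equation}
\frac{\tau_{QSL}}{\tau}=\frac{1-F_\psi(\tau)}{\ell_\psi},
\end{equation}
where we set the ratio to one if the state does not move. We quantify the speed-up by the excess length
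\begin{equation}\label{eq:excess}
E_\psi=\ell_\psi-[1-F_\psi(\tau)]=\int_0^\tau\bra{\psi}\big[v_\psi(t)\I+\dot\Phi_t(\psi)\big]\ket{\psi}\,dt .
\end{equation}
If $\tau_{QSL}>0$, this equals $[1-F_\psi(\tau)](\tau/\tau_{QSL}-1)$.

The operator in the integrand of Eq.~\eqref{eq:excess} is positive semidefinite. Hence $E_\psi=0$, that is $\tau_{QSL}=\tau$, if and only if
\begin{equation}\label{eq:opt}
\dot\Phi_t(\psi)\ket{\psi}=-\|\dot\Phi_t(\psi)\|_{op}\ket{\psi}
\end{equation}
on each $C^1$ piece of $[0,\tau]$. For $d=2$ this is the optimality condition of Ref.~\cite{tlm}. We call a dynamical map \emph{universally optimal} if Eq.~\eqref{eq:opt} holds for every pure state. Such a map reaches the QSL from every pure state and for every evolution time up to $\tau$.

\section{The Jaynes--Cummings benchmark}\label{sec:jc}

For orthogonal pure qubit states $\psi_\pm$ we use the subscripts $\pm$, and put
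\begin{equation}
g=F_+(\tau)+F_-(\tau)-1\in[-1,1].
\end{equation}
Thus $g>0$ means that the mean final fidelity of the pair exceeds $1/2$.

In the damped Jaynes--Cummings model the ground state $\psi_-$ is stationary, and the excited state $\psi_+$ evolves to $|b_t|^2\psi_++(1-|b_t|^2)\psi_-$ for an amplitude $b_t$. The trace distance of the pair is $|b_t|^2$, and $\ell_+$ is the total variation of this function. Therefore $g=|b_\tau|^2$ and $\ell_+=1-g+2N$, so that
\begin{equation}\label{eq:jc}
E_++E_-=2N .
\end{equation}
This is the formula of Ref.~\cite{xu}, in a form that can be tested on any qubit map.

\section{Invariance of $\tau_{QSL}/\tau$ under mixing with the identity}\label{sec:mix}

We first show that no general formula can give $\mathcal{N}$ in terms of QSL times, even if they are known for all pure initial states and all evolution times. Replace $\Phi_t$ by $(1-c)\,\id+c\,\Phi_t$ with $0<c\leq1$. Both $1-F_\psi$ and $v_\psi$ are multiplied by $c$, so every QSL time is unchanged.

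Mixing does not preserve Markovianity \cite{wolf}. Let $\Phi_t$ be the unitary evolution with Hamiltonian $\hbar\omega\proj{1}$, for which $\mathcal{N}=0$. After mixing with $c=1/2$, the states $(\ket{1}\pm\ket{2})/\sqrt2$ have trace distance $|\cos(\omega t/2)|$. The mixture thus has $\mathcal{N}\geq n$ at $\tau=2\pi n/\omega$, although all its QSL times are those of a closed system. We therefore look for an inequality.

\section{Optimal connection between backflow and QSL for qubits}\label{sec:qubit}

\subsection{Reduction to a curve in the Bloch ball}

Take any qubit dynamical map and any orthogonal pure pair. Denote the Bloch vectors by $\mathbf{r}_\pm(t)$, with $\mathbf{r}_\pm(0)=\pm\ve$. The curve $\vD=(\mathbf{r}_+-\mathbf{r}_-)/2$ lies in the unit ball, starts at $\ve$, and satisfies $\ve\cdot\vD(\tau)=g$. The trace distance of the pair is $|\vD|$, so $N$ is the total increase of $|\vD|$. Since $v_\pm=|\dot{\mathbf{r}}_\pm|/2$, the Euclidean length $L$ of the curve obeys
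\begin{equation}\label{eq:L}
L\leq\ell_++\ell_-=1-g+E_++E_- .
\end{equation}

Conversely, up to parametrization, every piecewise $C^1$ curve in the ball that starts at $\ve$ arises from a dynamical map with equality in Eq.~\eqref{eq:L}. First dephase monotonically and completely in the basis $\psi_\pm$. This does not move $\psi_\pm$ and increases no trace distance. Then continue with the Bloch map
\begin{equation}\label{eq:mp}
\mathbf{r}\mapsto(\ve\cdot\mathbf{r})\,\vD(t).
\end{equation}
It measures in the basis $\psi_\pm$ and prepares the states $\pm\vD(t)$, so it is CPTP. During this stage the trace distance of any pair is $|\vD(t)|$ times a constant no larger than one. Hence $\ell_\pm=L/2$ and $\mathcal{N}=N$.

\subsection{The exact bound}

For $-1\leq g\leq1$ and $0\leq N\leq1$, define
\begin{equation}\label{eq:Lmin}
L_{\min}(g,N)=\min\big\{|\ve-\vp|+|\vp-\vw| \;:\; |\vw|\leq1,\ \ve\cdot\vw=g,\ |\vp|\leq|\vw|-N\big\},
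\end{equation}
where $\vp,\vw\in\mathbb{R}^3$. For $N\geq1$ put $L_{\min}(g,N)=2N$. The two definitions agree at $N=1$, and $L_{\min}$ is non-decreasing in $N$.

\begin{result}\label{res:exact}
Among all qubit dynamical maps and orthogonal pure pairs with a given $g$ and with backflow at least $N$, the minimum of $E_++E_-$ is $L_{\min}(g,N)-(1-g)$. It is attained by a map for which the pair maximizes the BLP measure.
\end{result}

By the reduction above, we must show that $L_{\min}$ is the least length of an admissible curve. For the lower bound, monotonicity lets us take $N$ to be the actual backflow. Put $r(t)=|\vD(t)|$, $\vw=\vD(\tau)$ and $D=|\vw|$. Let $V(t)$ be the total variation of $r$ on $[0,t]$. Then
\begin{equation}\label{eq:V}
L\geq V(\tau)=1-D+2N .
\end{equation}
This settles the case $N\geq1$. If $D\leq N\leq1$, it gives $L\geq1+N$. That is the value of the objective in Eq.~\eqref{eq:Lmin} for $\vp=0$ and an endpoint of norm $N$, which can be chosen admissible because $|g|\leq D\leq N$.

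In the remaining case $N<D$, define
\begin{equation}
\tilde r(t)=\max\{1-V(t),\;D-V(\tau)+V(t)\}.
\end{equation}
Each entry is at most $r(t)$, and their mean is $D-N$. Thus $0<D-N\leq\tilde r\leq r$. Moreover $\tilde r(0)=1$, $\tilde r(\tau)=D$, and $|\dot{\tilde r}|\leq|\dot r|$ almost everywhere. With $\mathbf{u}=\vD/r$, the curve $\tilde r\,\mathbf{u}$ has the same endpoints as $\vD$. It is no longer than $\vD$, because
\begin{equation}
\dot{\tilde r}^2+\tilde r^2|\dot{\mathbf{u}}|^2\leq\dot r^2+r^2|\dot{\mathbf{u}}|^2 .
\end{equation}
At a time when $V(t)=1-D+N$, it passes through a point $\vp$ of norm $D-N$. Hence $L\geq|\ve-\vp|+|\vp-\vw|\geq L_{\min}(g,N)$.

For $N\leq1$ the bound is attained by the broken line through $\ve$ and a minimizing pair $\vp,\vw$. Radial round trips from $\ve$, inserted at the start of a curve, add any desired backflow $x$ at a cost $2x$ in length. Adding them to the minimizer for $N=1$ attains the bound for $N>1$. This proves Result \ref{res:exact}. The same insertion shows that
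\begin{equation}\label{eq:lip}
L_{\min}(g,N+x)\leq L_{\min}(g,N)+2x,\qquad x\geq0 .
\end{equation}

\subsection{The Jaynes--Cummings formula as a universal inequality}

For moderate backflow the minimum in Eq.~\eqref{eq:Lmin} has a closed form.

\begin{result}\label{res:jc}
Every qubit dynamical map and every orthogonal pure pair with $g>0$ satisfy
\begin{equation}\label{eq:main}
E_++E_-\geq2\min\{N,N_c\},\qquad N_c=\frac{g^2}{2+g}.
\end{equation}
Equality is attained for every $N\leq N_c$. For each $0<g<1$, the inequality becomes false if $N_c$ is replaced by any larger number.
\end{result}

Equality for $N\leq N_c$ is obtained from $\vp=(g-N)\ve$ and $\vw=g\ve$, which reproduces Eq.~\eqref{eq:jc}. By Eq.~\eqref{eq:lip} and monotonicity, Eq.~\eqref{eq:main} follows once we show that $L_{\min}(g,N)\geq1-g+2N$ at $N=N_c$.

So let $N=N_c$, and note that $g^2/3\leq N\leq g^2/2$. Take admissible $\vp$ and $\vw$. Put $D=|\vw|\in[g,1]$ and $m=D-N>0$, and let $\theta$ be the angle between $\ve$ and $\vw$, so that $D\cos\theta=g$. Define $\beta\in[0,\theta]$ by
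\begin{equation}
\sin\beta=\tfrac{g}{2}\sin\theta .
\end{equation}
Let $\vn$ be the unit vector at angle $\beta$ from $\vw$ and $\theta-\beta$ from $\ve$. Then
\begin{equation}
\vn\cdot\vw-m=N-D(1-\cos\beta)\geq N-\sin^2\beta\geq g^2/3-g^2/4>0,
\end{equation}
whereas $\vn\cdot\vp\leq m$. The plane $\vn\cdot\mathbf{x}=m$ therefore separates $\vp$ from $\vw$. If $\vw'$ is the mirror image of $\vw$ in this plane, then $|\vp-\vw|\geq|\vp-\vw'|$, and so $|\ve-\vp|+|\vp-\vw|\geq|\ve-\vw'|$.

It remains to show that $H=|\ve-\vw'|^2-(1-g+2N)^2$ is non-negative. From $|\ve-\vw'|^2=|\ve-\vw|^2+4(\vn\cdot\vw-m)(\vn\cdot\ve-m)$ we get
\begin{align}
H&=D^2\sin^2\theta+4(D\cos\beta-m)\big[\cos(\theta-\beta)-m\big]-4N(1-g+N)\nonumber\\
&=D^2\sin^2\theta-4N(1+D)(1-\cos\theta)+4N\sin\theta\sin\beta\nonumber\\
&\qquad-4g\sin^2\beta+4(1-\cos\beta)W,
\end{align}
where $W=m\cos\theta+mD-D\sin\theta\sin\beta$. The three terms of $W$ obey
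\begin{align}
&m\cos\theta\geq g-N,\qquad mD\geq mg=g(g-N)+g(D-g),\nonumber\\
&D\sin\theta\sin\beta=\tfrac g2(D-g)(1+\cos\theta)\leq g(D-g).
\end{align}
Thus $W\geq(g-N)(1+g)>0$. Using also $1-\cos\beta\geq\frac12\sin^2\beta$, we find $H\geq h(D)\sin^2\theta$ with
\begin{equation}
h(D)=D^2-4N\frac{D(1+D)}{D+g}+2Ng-g^3+\frac{g^2}{2}(g-N)(1+g).
\end{equation}
At the left endpoint,
\begin{equation}
h(g)=\tfrac12(2-g+g^2)\big[g^2-(2+g)N\big]=0 .
\end{equation}
For $D\geq g$,
\begin{equation}
h'(D)=2D-4N\Big[1+\frac{g(1-g)}{(D+g)^2}\Big]\geq2g-\frac{4N}{g}\geq0 .
\end{equation}
Hence $H\geq0$, which proves Eq.~\eqref{eq:main}.

To see that the threshold is exact, let $0<g<1$ and $N_c<N<g$, and now put $m=g-N$. Choose coordinates with $\ve=(0,0,1)$. For small $x$ and $y$, take $\vw=(y,0,g)$ and $\vp=(x,0,p_3)$, where $p_3>0$ is fixed by $|\vp|=|\vw|-N$. Up to terms of fourth order, $p_3=m+y^2/(2g)-x^2/(2m)$ and
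\begin{equation}
|\ve-\vp|+|\vp-\vw|=1-g+2N+\frac{(2-m)x^2}{2m(1-m)}+\frac{(y-x)^2}{2N}-\frac{y^2}{g}.
\end{equation}
Minimizing the quadratic form over $x$ gives
\begin{equation}
y^2\Big[\Big(2N+\frac{2m(1-m)}{2-m}\Big)^{-1}-\frac1g\Big].
\end{equation}
For $y\neq0$ this is negative exactly when $m<2g/(2+g)$, that is when $N>N_c$. Therefore $L_{\min}(g,N)<1-g+2N$, and Eq.~\eqref{eq:lip} extends the strict inequality to all $N>N_c$. This completes the proof of Result \ref{res:jc}.

\subsection{Vanishing speed-up and large backflow}

Two further consequences hold for either sign of $g$. If $E_+=E_-=0$, then Eq.~\eqref{eq:L} gives $L\leq1-g$. The curve must then run monotonically from $\ve$ to $g\ve$, so that $N=\max\{0,-g\}$. The passage through the origin found in Ref.~\cite{tlm} is thus the only way in which an orthogonal pure qubit pair can show backflow while neither state has a speed-up.

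Next, Eqs.~\eqref{eq:L} and \eqref{eq:V} give $\ell_++\ell_-\geq2N$. At least one state of the pair therefore satisfies
\begin{equation}
\tau_{QSL}/\tau\leq1/N .
\end{equation}
For every $N\geq1$, the minimizer of Result \ref{res:exact} with $g=-1$ gives equality for both states.

\section{Maps that reach the QSL from every initial state}\label{sec:class}

We now allow any dimension and consider all pure initial states together. Write $\ket{x\wedge y}=(\ket{x}\ket{y}-\ket{y}\ket{x})/\sqrt2$. Let $K$ be a Hermitian operator on $\mathbb{C}^d\otimes\mathbb{C}^d$ supported on the antisymmetric subspace, and define
\begin{equation}
\Lambda_K(X)=2\trc_1[K(X\otimes\I)],\quad a_K(X)=\frac{\trc\Lambda_K(X)}{d},\quad M_K(X)=\Lambda_K(X)-a_K(X)\I .
\end{equation}
For a pure state $\psi$ and any vector $\phi$,
\begin{equation}\label{eq:sec}
\Lambda_K(\psi)\ket{\psi}=0,\qquad\bra{\phi}\Lambda_K(\psi)\ket{\phi}=\bra{\psi\wedge\phi}K\ket{\psi\wedge\phi}.
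\end{equation}
Let $\mathcal{C}_d$ be the convex cone of those $K$ for which
\begin{equation}\label{eq:cone}
0\leq\Lambda_K(\psi)\leq2a_K(\psi)\I\qquad\text{for all pure }\psi .
\end{equation}

\subsection{General form}

\begin{result}\label{res:class}
A dynamical map is universally optimal if and only if $\Phi_t=\id+M_{K(t)}$, where $K(0)=0$ and $\dot K(t)\in\mathcal{C}_d$ on each $C^1$ piece. The operator $K(t)$ is unique.
\end{result}

Suppose that the map is universally optimal, and fix $t$. The map $M=\dot\Phi_t$ preserves Hermiticity, so $M(X)=\trc_1[J(X\otimes\I)]$ for a Hermitian $J$. By Eq.~\eqref{eq:opt}, the wedge product of $M(\ket{x}\bra{y})\ket{x}$ with $\ket{x}$ vanishes when $y=x$. This product is a polynomial in $x$ and $\bar y$, so it vanishes for all $x$ and $y$. Since $M(\ket{x}\bra{y})\ket{x}=(\bra{y}\otimes\I)J\ket{x}\ket{x}$, for each $x\neq0$ there is a vector $\xi(x)$ with
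\begin{equation}
J\ket{x}\ket{x}=\ket{\xi(x)}\ket{x}.
\end{equation}

The components $q_{ij}(x)=\xi_i(x)x_j$ are homogeneous quadratic polynomials, and $q_{i1}x_j=q_{ij}x_1$. Taking $j=2$ shows that $x_1$ divides $q_{i1}$. Thus $q_{i1}=(Cx)_ix_1$ for a matrix $C$, and then $q_{ij}=(Cx)_ix_j$ for all $j$. The expectation of $J$ in $\ket{x}\ket{x}$ is $\bra{x}C\ket{x}\langle x|x\rangle$ and is real, so $C$ is Hermitian.

The Hermitian operator $J-C\otimes\I$ annihilates all vectors $\ket{x}\ket{x}$, which span the symmetric subspace. It therefore equals $2K$ for some $K$ supported on the antisymmetric subspace, and
\begin{equation}
M(X)=\Lambda_K(X)+\trc(CX)\,\I .
\end{equation}
Trace preservation gives $\trc M(X)=0$, whence $M=M_K$. The linear map $K\mapsto M_K$ is injective. Indeed, $M_K=0$ implies $a_K(\psi)=-\bra{\psi}M_K(\psi)\ket{\psi}=0$, hence $\Lambda_K=0$ and $K=0$.

Finally, for any $K$, Eq.~\eqref{eq:sec} shows that $\ket{\psi}$ is an eigenvector of $M_K(\psi)$ with eigenvalue $-a_K(\psi)$. Equation \eqref{eq:opt} holds exactly when the whole spectrum of $M_K(\psi)$ lies in $[-a_K(\psi),a_K(\psi)]$, which is Eq.~\eqref{eq:cone}. Integrating over time proves both directions of Result \ref{res:class}.

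\subsection{Size of the family}

Let $A$ be the projector onto the antisymmetric subspace, and let $\Pi(X)=\trc(X)\I/d$. Then $M_A=\Pi-\id$, so the multiples of $A$ describe depolarization.

Denote by $k_{\min}$ and $k_{\max}$ the extreme eigenvalues of $K$ on the antisymmetric subspace. By Eq.~\eqref{eq:sec}, the $d-1$ eigenvalues of $\Lambda_K(\psi)$ on the complement of $\ket{\psi}$ lie between them. Consequently,
\begin{equation}\label{eq:suff}
K\geq0\ \text{ and }\ k_{\max}\leq2\min_\psi a_K(\psi)\quad\Rightarrow\quad K\in\mathcal{C}_d ,
\end{equation}
and $a_K(\psi)\geq(d-1)k_{\min}/d$.

For $d\geq3$ we have $2(d-1)/d>1$, so $\mathcal{C}_d$ contains a neighbourhood of $A$ and has the full dimension $d^2(d-1)^2/4$. These directions are physical. The Choi matrix $\sum_{ij}\ket{i}\bra{j}\otimes\Pi(\ket{i}\bra{j})=\I\otimes\I/d$ is positive definite. Hence $\id+M_K$ is CPTP for $K$ near $A$ \cite{choi}, and by convexity so is $\id+tM_K$ for $0\leq t\leq1$.

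Below we use diagonal operators $K=\sum_{i<j}k_{ij}\proj{i\wedge j}$. Put $k_{ji}=k_{ij}$, $k_{ii}=0$ and $\kappa_j=\sum_ik_{ij}$. The definitions give $a_K(X)=\sum_j\kappa_jX_{jj}/d$ and
\begin{equation}\label{eq:diag}
[M_K(X)]_{ij}=-k_{ij}X_{ij}\quad(i\neq j),\qquad[M_K(X)]_{ii}=\sum_j\Big(k_{ij}-\frac{\kappa_j}{d}\Big)X_{jj}.
\end{equation}

\section{Dimension dependence of backflow without speed-up}\label{sec:dim}

We say that a map stays within $\delta$ of the identity if $\|\Phi_t(X)-X\|_{tr}\leq\delta\|X\|_{tr}$ for all Hermitian $X$ and all $t\leq\tau$. For $\delta<1$ such a map is invertible.

\begin{result}\label{res:dim}
Universally optimal dynamical maps have the following properties.
\begin{itemize}
\item[(i)] For $d=2$ they are depolarizing, and the invertible ones are CP-divisible.
\item[(ii)] For $d=3$, those that stay within $1/8$ of the identity have $\mathcal{N}=0$.
\item[(iii)] For $d=3$, some invertible ones have $\mathcal{N}>0$.
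\item[(iv)] For $d\geq4$ and any $\delta>0$, some stay within $\delta$ of the identity and have $\mathcal{N}>0$.
\item[(v)] For $d\geq5$ and any $\tau>0$, some have $\mathcal{N}>0$ although $F_\psi(t)$ and $v_\psi(t)$ equal those of a prescribed depolarizing semigroup with positive rate, for all $\psi$ and $t$.
\end{itemize}
\end{result}

\subsection{Qubits}

For $d=2$ the antisymmetric subspace is one-dimensional, and $\mathcal{C}_2$ consists of the non-negative multiples of $A$. Thus $\Phi_t=(1-u)\,\id+u\Pi$ with $u(0)=0$ and $u$ non-decreasing. Invertibility forces $u<1$. The propagator $V_{s,t}$ is then a mixture of $\id$ and $\Pi$, with weight $[1-u(s)]/[1-u(t)]\in(0,1]$ on $\id$. This proves (i). In particular, any violation of CP-divisibility by an invertible qubit map causes a speed-up for some initial state.

\subsection{Qutrits near the identity}

Let $d=3$ and $K\in\mathcal{C}_3$. For a Hermitian $B$ with eigenvalues $b_1\leq b_2\leq b_3$, the antisymmetric restriction of $B\otimes\I+\I\otimes B$ is diagonal in the eigenbasis of $B$, with $k_{ij}=b_i+b_j$. This defines an injective linear map between real spaces of dimension nine, so $K$ has this form.

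Put $k=k_{12}$. Equation \eqref{eq:cone} at $\psi=\proj{2}$ gives $k\geq0$ and $k_{23}\leq\frac23(k+k_{23})$. Hence $k\leq k_{13}\leq k_{23}\leq2k$, which implies $b_1\geq0$ and $b_3\leq3k/2$. For traceless Hermitian $Y$, Eq.~\eqref{eq:diag} becomes
\begin{equation}
M_K(Y)=-BY-YB+\tfrac23\trc(BY)\,\I .
\end{equation}
The positive and negative parts of $Y$ each have trace $\|Y\|_{tr}/2$, so $|\trc(BY)|\leq b_3\|Y\|_{tr}/2$. It follows that
\begin{equation}\label{eq:norm}
\|M_K(Y)\|_{tr}\leq3b_3\|Y\|_{tr}\leq\tfrac92k\|Y\|_{tr}.
\end{equation}

Let $S$ be the sign of $Y$ and $P_0$ the projector onto its kernel. By first-order perturbation theory, the one-sided derivative of the trace norm at $Y$ in a Hermitian direction $T$ is $\trc(ST)+\|P_0TP_0\|_{tr}$. A non-zero traceless $3\times3$ matrix $Y$ has $|\trc S|+\operatorname{rank}P_0=1$. The derivative in the direction $M_K(Y)$ is therefore at most
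\begin{equation}\label{eq:contr}
-2\trc(B|Y|)+\tfrac23|\trc(BY)|\leq-\tfrac43\trc(B|Y|)\leq-\tfrac23k\|Y\|_{tr}.
\end{equation}
The last step holds because the diagonal entries of $|Y|$ sum to $\|Y\|_{tr}$ and none exceeds $\|Y\|_{tr}/2$.

Now let $X\neq0$ be a difference of two states. Put $Y=\Phi_t(X)$ and apply these estimates to the operator $K\in\mathcal{C}_3$ with $\dot\Phi_t=M_K$. We have $\dot Y=M_K(Y)+M_K(X-Y)$. By assumption, $\|X-Y\|_{tr}\leq\|X\|_{tr}/8$ and so $\|Y\|_{tr}\geq7\|X\|_{tr}/8$. Equations \eqref{eq:norm} and \eqref{eq:contr} give, for almost every $t$,
\begin{equation}
\frac{d}{dt}\|Y\|_{tr}\leq\Big(-\frac{7}{12}+\frac{9}{16}\Big)k\|X\|_{tr}\leq0 .
\end{equation}
This proves (ii).

\subsection{A two-parameter family}

For $d\geq3$ put $P=\I-\proj{1}$ and $a=(d-2)/d$, and let $Q=\sum_{2\leq i<j}\proj{i\wedge j}$. Then
\begin{equation}
\Lambda_Q(X)=\trc(PX)P-PXP,\qquad a_Q(X)=a\trc(PX).
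\end{equation}
Consider the maps
\begin{equation}\label{eq:family}
\Phi=\id+M_{uA+sQ}=(1-u)\,\id+u\Pi+sM_Q .
\end{equation}
The Choi matrix of $M_Q$ is $P\otimes(P-a\I)-\proj{\Omega}$, with $\ket{\Omega}=\sum_{i\geq2}\ket{i}\ket{i}$. Its eigenvalues are at least $-(d-1)$. Hence $u\Pi+sM_Q$ is $u$ times a channel, and $\Phi$ is CPTP, whenever
\begin{equation}\label{eq:cp}
0\leq d(d-1)s\leq u\leq1 .
\end{equation}

The traceless operators split into three invariant subspaces of $\Phi$. Those with $X=PXP$ are multiplied by $1-u-s$. The coherences between $\ket{1}$ and the range of $P$ are multiplied by $1-u$. The operator $Z=P-(d-1)\proj{1}$ is multiplied by $1-u+as$.

\subsection{Example: invertible qutrit dynamics}

Take $d=3$, $u=6t/7$ and $s=t/7$, with $0\leq t<1$. Equation \eqref{eq:cp} holds. The eigenvalues of $\dot K$ are $6/7$, $6/7$ and $1$. Since $1\leq\frac43\cdot\frac67$, Eq.~\eqref{eq:suff} shows that the map is universally optimal. The three multipliers are $1-t$, $1-6t/7$ and $1-17t/21$, so it is also invertible.

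Follow a traceless operator of the form
\begin{equation}
Y=x\big(\proj{2}-\proj{3}\big)+yZ+z\big(\ket{1}\bra{2}+\ket{2}\bra{1}\big).
\end{equation}
For $0<x\leq y$ its upper $2\times2$ block has negative determinant, and
\begin{equation}
\|Y\|_{tr}=y-x+\sqrt{(3y+x)^2+4z^2}.
\end{equation}
By invertibility we can choose the initial operator so that $x=y=1$ and $z=3/2$ at $t_0=199/200$. At that time $\dot x=-200$, $\dot y\geq-17/4$ and $\dot z\geq-9$. In particular $x\leq y$ just after $t_0$, and the right derivative of $\|Y\|_{tr}$ is
\begin{equation}
\frac{-\dot x+17\dot y+6\dot z}{5}\geq\frac{200-289/4-54}{5}>0 .
\end{equation}
The initial operator is a multiple of a difference of two states. Thus $\mathcal{N}>0$ for $t_0<\tau<1$, which proves (iii).

\subsection{Example: backflow near the identity for $d\geq4$}

The eigenvalues of $\Lambda_Q(\psi)$ are $0$ and $\trc(P\psi)$. Therefore $Q\in\mathcal{C}_d$ if and only if $2a\geq1$, that is $d\geq4$. In these dimensions $u$ and $s$ can be increased independently without causing a speed-up.

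Fix $0<\varepsilon<1/2$. First raise $u$ from $0$ to $\varepsilon$ with $s=0$. Then keep $u=\varepsilon$ and raise $s$ to $\varepsilon/[d(d-1)]$. By Eq.~\eqref{eq:cp}, each $\Phi_t$ is a mixture of the identity and a channel of weight at most $\varepsilon$, so the map stays within $2\varepsilon$ of the identity.

The operator $\Phi(\proj{2}-\proj{1})$ is diagonal. Its entries are $-(1-u)-as$, then $1-u-as$, and then $d-2$ entries equal to $2s/d$. The trace distance of the pair is thus $1-u+as$, which grows during the second stage. Hence
\begin{equation}
\mathcal{N}\geq\frac{(d-2)\,\varepsilon}{d^2(d-1)}>0,
\end{equation}
while $E_\psi=0$ for every pure state. This proves (iv).

\subsection{Example: imitating the depolarizing semigroup for $d\geq5$}

Define a diagonal operator $K'$ by the weights
\begin{align}
&k_{12}=0,\qquad k_{13}=k_{24}=\tfrac65,\qquad k_{14}=k_{23}=\tfrac45,\nonumber\\
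&k_{1j}=k_{2j}=1\quad(j\geq5),\qquad k_{ij}=\frac{d-4}{d-3}\quad(3\leq i<j).
\end{align}
Every $\kappa_j$ equals $d-2$, so $a_{K'}(\psi)=(d-2)/d$ for all $\psi$. For $d\geq5$ we have $6/5\leq2(d-2)/d$, and Eq.~\eqref{eq:suff} gives $K'\in\mathcal{C}_d$. The rescaled operator $R=(d-1)K'/(d-2)$ then lies in $\mathcal{C}_d$ and satisfies $a_R(\psi)=a_A(\psi)=(d-1)/d$.

The depolarizing semigroup with rate $\gamma>0$ has $K(t)=f(t)A$, where $f(t)=1-e^{-\gamma t}$. Take instead
\begin{equation}
K(t)=u(t)A+s(t)R,\qquad u=f-s .
\end{equation}
Here $s$ is smooth, vanishes up to a time $t_1\in(0,\tau)$, obeys $0\leq\dot s\leq\dot f$, and has $\dot s=\dot f$ on some short interval. Whenever $s\neq0$ we have $u\geq f(t_1)>0$. If $s(\tau)$ is chosen small enough, the Choi matrix of $u\Pi+sM_R$ is therefore positive, and every $\Phi_t$ is CPTP.

Since $\dot K\in\mathcal{C}_d$, the map is universally optimal, and
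\begin{equation}
v_\psi(t)=\frac{d-1}{d}\dot f(t),\qquad F_\psi(t)=1-\frac{d-1}{d}f(t)
\end{equation}
for all $\psi$, exactly as for the semigroup. On the other hand, Eq.~\eqref{eq:diag} gives
\begin{equation}
M_{K'}\big(\proj{1}-\proj{2}\big)=\tfrac25\big(\proj{3}-\proj{4}\big).
\end{equation}
The trace distance between the evolved states $\ket{1}$ and $\ket{2}$ is thus $1-u+\frac{2(d-1)}{5(d-2)}s$. It increases strictly on the interval where $\dot s=\dot f$. This proves (v) and completes the proof of Result \ref{res:dim}.

\section{Conclusions}\label{sec:concl}

For qubits, backflow and speed-up do obey a general relation, in the form of an inequality. We have found its optimal version over all dynamical maps. For $g>0$ and backflow up to $g^2/(2+g)$, no qubit map has a smaller excess length than the Jaynes--Cummings formula prescribes. Above this threshold, for $g<1$, some maps do, by moving the states off their initial diameter. The exact bound is then the finite-dimensional minimum of Result \ref{res:exact}, which we have not reduced to a closed form for $N_c<N<1$.

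In higher dimensions the link fails even when all pure initial states are examined. The admissible directions for universally optimal maps form a cone of dimension $d^2(d-1)^2/4$, which reduces to depolarization only for $d=2$. The absence of any speed-up excludes backflow for invertible maps if and only if $d=2$. It excludes backflow for maps sufficiently near the identity if and only if $d\leq3$. For $d\geq5$, even separate knowledge of the two ingredients of the bound cannot distinguish the depolarizing semigroup from a map with backflow.

All these statements concern the operator-norm bound of Ref.~\cite{dl}. Whether QSLs based on other metrics show a similar dependence on the dimension remains open.

\end{document}
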